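\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ii}{\mathbf i}
\newcommand{\sltwo}{\mathfrak{sl}(2,\CC)}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[A short proof of the quaternionic Cartan--Helgason theorem]
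{A short proof of the Cartan--Helgason theorem for quaternionic symmetric and twistor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\fg,\fk)$ be an exceptional quaternionic symmetric pair, and let $\fk$ act on $S^m(\CC^2)$ through an ideal $\sltwo$. Weiske, Yu and Zhang determined the multiplicity of $S^m(\CC^2)$ in every finite dimensional irreducible representation of $\fg$, and the corresponding multiplicities for the twistor space. We give a short proof of their theorems. Starting from the adjoint representation we construct three binary quadratic forms, and show that every multiplicity space has a basis of monomials in them. The multiplicities are then obtained by counting exponents. The only branching theorem used is the classical Cartan--Helgason theorem.
\end{abstract}

\keywords{Cartan--Helgason theorem, quaternionic symmetric space, twistor space, branching rule, binary forms}
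\subjclass[2020]{17B10, 22E46, 43A85}

\maketitle

\section*{Introduction}

\subsection*{Cartan--Helgason theorem}

The purpose of this paper is to simplify the proof of the quaternionic Cartan--Helgason theorem of Weiske, Yu and Zhang \cite{WYZ}.

Let $\fg_0$ be a real form of a complex simple Lie algebra $\fg$, with Cartan involution $\theta$ and complexified Iwasawa decomposition $\fg=\fk+\fa+\fn$. Extend $\fa$ to a Cartan subalgebra $\fh=\fa+\fh_\fm$ with $\fh_\fm\subseteq\fk$, and order the roots so that those of $\fn$ are positive. A root is \emph{real} if it vanishes on $\fh_\fm$. We write $\Lambda$ for the set of dominant integral weights, and $V(\lambda)$ for the irreducible representation with highest weight $\lambda\in\Lambda$. The Cartan--Helgason theorem decides when $V(\lambda)$ contains the trivial representation of $\fk$. For Hermitian pairs Schlichtkrull \cite{Sch84} extended it to the characters of $\fk$.

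\subsection*{Quaternionic symmetric and twistor spaces}

If $\fg_0$ is the quaternionic real form, then $\fk=\sltwo_\beta\oplus\fm_c$, where $\beta$ is the highest root for a compact Cartan subalgebra. The role of the characters is now played by the representations $\Gamma_m=S^m(\CC^2)$ of the first ideal, extended trivially to $\fm_c$. By Frobenius reciprocity their multiplicities in the $V(\lambda)$ describe the $L^2$-sections of the associated bundles over the compact symmetric space. In the same way the vectors fixed by $\fl=\CC\beta^\vee\oplus\fm_c$ describe the functions on its twistor space.

\subsection*{Main theorems}

We shall use the classical theorem in the following form.

\begin{thmalph}[{\cite[Ch.~V, Theorem~4.1]{Hel00}, as stated in \cite[(0.10)]{Kos04}}]\label{thm:CH}
The trivial representation of $\fk$ occurs in $V(\lambda)$ exactly when $\lambda|_{\fh_\fm}=0$ and $\lambda(\alpha^\vee)$ is even for all real simple roots $\alpha$.
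\end{thmalph}

From now on $\fg$ is exceptional and $\fg_0$ is quaternionic. Denote by $\alpha_1$ the neighbour of the extra vertex in the affine Dynkin diagram, and by $\alpha_2$ the other neighbour of $\alpha_1$. Put $\lambda_i=\lambda(\alpha_i^\vee)$. We call $\lambda\in\Lambda$ \emph{admissible} if $\lambda|_{\fh_\fm}=0$ and $\lambda(\alpha^\vee)$ is even for all real simple roots $\alpha\neq\alpha_1,\alpha_2$. Given $d\in\ZZ_{\geq0}$, set
$$
b_i=\min\{\lambda_i,\,d-\epsilon_i\},\qquad\text{where }\epsilon_i\in\{0,1\},\quad \epsilon_i\equiv\lambda_i-d\pmod 2.
$$
Square brackets around a number denote its integer part. The next three statements are the main theorems of \cite{WYZ}.

\begin{thmalph}[See Theorem~\ref{thm:mult}]\label{thm:B}
Let $\fg\neq\fg_2$. Then $\Gamma_m\boxtimes\mathbf 1_{\fm_c}$ occurs in $V(\lambda)$ if and only if
\begin{enumerate}[label=(\roman*)]
\item $\lambda$ is admissible,
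\item $m=2d$ is even,
\item $b_1+b_2\geq d$.
\end{enumerate}
Its multiplicity is then
$$
\left[\frac{b_1+b_2-d+2}{2}\right].
$$
\end{thmalph}

\begin{thmalph}[See Theorem~\ref{thm:twistor}]\label{thm:C}
Let $\fg\neq\fg_2$. Then $V(\lambda)^{\fl}\neq0$ if and only if $\lambda$ is admissible, and for such $\lambda$
$$
\dim V(\lambda)^{\fl}=\left[\frac{(\lambda_1+1)(\lambda_2+1)+1}{2}\right].
$$
\end{thmalph}

For $\fg_2$ every $\lambda\in\Lambda$ is admissible, and $\fm_c$ is a second copy of $\sltwo$. Put $\lambda_2'=[\lambda_2/3]-1$ if $\lambda_2\equiv1\pmod 3$, and $\lambda_2'=[\lambda_2/3]$ otherwise.

\begin{thmalph}[See Theorems~\ref{thm:mult} and \ref{thm:twistor}]\label{thm:D}
Let $\fg=\fg_2$.
\begin{enumerate}
\item The conclusions of Theorems~\ref{thm:B} and \ref{thm:C} hold with the roles of the ideals $\sltwo_\beta$ and $\fm_c$ interchanged.
\item Without this interchange, the conclusion of Theorem~\ref{thm:B} and the formula of Theorem~\ref{thm:C} hold with $\lambda_2'$ in place of $\lambda_2$, also in the definition of $b_2$. In particular $V(\lambda)^\fl\neq0$ if and only if $\lambda_2\neq1$.
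\end{enumerate}
\end{thmalph}

\subsection*{Methods}

The proof in \cite{WYZ} rests on Kostant's branching theorem \cite{Kos04}, which gives generators for the annihilator in $U(\fk)$ of a highest weight vector. The elements of $\fk$ in that theorem are projected to $\sltwo_\beta$ by computing Cayley transforms in $\mathfrak{so}(4,4)$ and transferring the result to each exceptional algebra in turn. A rank computation then gives the dimension of a joint kernel, and a summation in several parity cases gives the twistor formula.

We treat all $m$ at once, in the ring $R=\bigoplus_m\Gamma_m$ of binary forms. Evaluation at the highest weight vector embeds $\Hom_\fk(V(\lambda),R)$ in $R$, compatibly with products. The adjoint representation and the cross product in $\mathfrak{su}(2)=\RR^3$ supply three quadratic forms $x,y,z$, and they determine the projections without a Cayley transform. Elementary $\sltwo$-theory restricts the monomials in $x,y,z$ that can appear for a given $\lambda$. Every monomial not excluded in this way is obtained by multiplying $x,y,z$ with a constant provided by Theorem~\ref{thm:CH}. Thus Kostant's theorem is not needed, and we get a basis of each multiplicity space (Theorem~\ref{thm:basis}).

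\subsection*{Related results}

Several ingredients are borrowed. Parts (i) and (iii) of Lemma~\ref{lem:F} are the elementary starting point of \cite{Kos04}. The substance of Kostant's theorem is the converse, that relations of this kind are sufficient, and we do not use it. The values of the projections in Proposition~\ref{prop:frame} were found in \cite{WYZ}, in another normalization. Multiplying intertwining maps is the standard device of branching algebras, see \cite{HTW}, and multiplying by spherical vectors is familiar from the stability of multiplicities, see \cite{Kit}. Our monomials are modelled on the Bargmann--Moshinsky basis \cite{BM61} for $\mathrm{SU}(3)\supset\mathrm{SO}(3)$. The classical quaternionic pairs are not part of the theorems above; for them see Knapp \cite{Kna01} and \cite[Section~5]{WYZ}.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} realizes the multiplicity spaces inside $R$. In Section~\ref{sec:proj} we construct $x,y,z$, and in Section~\ref{sec:proof} we find the basis and count it. Appendix~\ref{app:forms} proves a lemma on binary forms, and Appendix~\ref{app:table} lists the data taken from the Satake diagrams.

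\section{Preliminaries}\label{sec:prelim}

\subsection{The quaternionic real form}

Let $\varpi_1,\varpi_2$ be the fundamental weights belonging to $\alpha_1,\alpha_2$. Two facts can be read off from the Dynkin and Satake diagrams (see Appendix~\ref{app:table}).
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} The highest root of $(\fg,\fh)$ is $\varpi_1$. Moreover $2\varpi_1-\alpha_1$ equals $\varpi_2$ if $\fg\neq\fg_2$, and $3\varpi_2$ if $\fg=\fg_2$.
\item\label{D2} The roots $\alpha_1,\alpha_2$ are real, and $\varpi_1,\varpi_2$ vanish on $\fh_\fm$.
\end{enumerate}

A real root $\alpha$ has a root vector $E_\alpha$ in $\fg_0$. We scale it so that $\{\alpha^\vee,E_\alpha,-\theta E_\alpha\}$ is an $\sltwo$-triple, and put
$$
Z_\alpha=E_\alpha+\theta E_\alpha\in\fk\cap\fg_0 .
$$
In this copy of $\sltwo$ the element $Z_\alpha$ is $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, which is conjugate to $\ii\alpha^\vee$, where $\ii=\sqrt{-1}$. Its characteristic polynomial in the irreducible representation of dimension $n+1$ is therefore
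$$
q_n(t)=\prod_{j=0}^n\bigl(t-\ii(n-2j)\bigr).
$$
Note that $q_0(t)=t$, that $q_1(t)=t^2+1$, and that $q_n(0)=0$ only for even $n$. For integers $k,n$ we write
$$
k\preceq n\qquad\text{if}\qquad n-k\in\{0,2,4,\dots\}.
$$

\subsection{Multiplicity spaces as spaces of binary forms}

Write $\fk=\fs\oplus\fs'$ as a sum of ideals with $\fs\cong\sltwo$. Thus $\fs=\sltwo_\beta$, except that for $\fg_2$ we also allow $\fs=\fm_c$. We identify $\fs_0=\fs\cap\fg_0\cong\mathfrak{su}(2)$ with Euclidean $\RR^3$ in such a way that the bracket is the cross product, and we write $\times$ for the bracket of $\fs$ as well. Let $P:\fg\to\fs$ be the orthogonal projection for the Killing form. It is a $\fk$-map, and $P(\fg_0)=\fs_0$.

Consider the polynomial ring
$$
R=S(\CC^2)=\bigoplus_{m\geq0}\Gamma_m ,
$$
on which $\fs$ acts by derivations and $\fs'$ acts trivially. Denote the action of $X\in\fk$ by $L_X$, so that $L_X=L_{PX}$. We fix an identification of $\fk$-modules $\Gamma_2=\fs$. Then $L_Xw=PX\times w$ for $w\in\Gamma_2$. A unit vector of $\fs_0$ has the eigenvalues $0,\pm\ii$ on $\Gamma_2$, and hence the eigenvalues $\ii(m/2-j)$, $0\leq j\leq m$, on $\Gamma_m$.

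For $\lambda\in\Lambda$ let $v_\lambda\in V(\lambda)$ be a highest weight vector, and define
$$
F(\lambda)=\{\phi(v_\lambda)\mid\phi\in\Hom_\fk(V(\lambda),R)\}\subseteq R .
$$

\begin{lemma}\label{lem:F}
\begin{enumerate}[label=(\roman*)]
\item The map $\phi\mapsto\phi(v_\lambda)$ is injective. The space $F(\lambda)$ is graded, and $\dim(F(\lambda)\cap\Gamma_m)$ is the multiplicity of $\Gamma_m$ in $V(\lambda)|_\fk$.
\item If $f\in F(\lambda)$ and $g\in F(\mu)$, then $fg\in F(\lambda+\mu)$. If moreover $f,g\in\Gamma_2$, then $f\times g\in F(\lambda+\mu)$.
\item For $f\in F(\lambda)$, $H\in\fh_\fm$ and every real simple root $\alpha$,
$$
L_Hf=\lambda(H)f,\qquad q_{\lambda(\alpha^\vee)}(L_{Z_\alpha})f=0 .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Ad (i). Since $\fg=\fk+\fa+\fn$ and $\fa+\fn$ preserves $\CC v_\lambda$, we have $V(\lambda)=U(\fk)v_\lambda$. So evaluation is injective on $\Hom_\fk(V(\lambda),R)=\bigoplus_m\Hom_\fk(V(\lambda),\Gamma_m)$.

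Ad (ii). Let $f=\phi(v_\lambda)$ and $g=\psi(v_\mu)$. The vector $v_\lambda\otimes v_\mu$ generates a copy of $V(\lambda+\mu)$ in $V(\lambda)\otimes V(\mu)$. Restrict to this copy the $\fk$-map $v\otimes w\mapsto\phi(v)\psi(w)$, respectively $v\otimes w\mapsto\phi(v)\times\psi(w)$.

Ad (iii). Under the $\sltwo$ of $\alpha$ the vector $v_\lambda$ generates an irreducible module of dimension $\lambda(\alpha^\vee)+1$. Hence $q_{\lambda(\alpha^\vee)}(Z_\alpha)v_\lambda=0$. Apply $\phi$ to this equation and to $Hv_\lambda=\lambda(H)v_\lambda$.
\end{proof}

\section{Projections and three quadratic forms}\label{sec:proj}

Put $\kappa=3$ if $\fg=\fg_2$ and $\fs=\sltwo_\beta$, and $\kappa=1$ in all other cases.

\begin{proposition}\label{prop:frame}
There is an orthonormal basis $x,y,z$ of $\fs_0\subseteq\Gamma_2$ such that
\begin{enumerate}[label=(\roman*)]
\item $x\in F(\varpi_1)$, $\ y\in F(\varpi_1+\kappa\varpi_2)$ and $z\in F(\kappa\varpi_2)$,
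\item $PZ_{\alpha_1}=z$ and $PZ_{\alpha_2}=\kappa x$,
\item $P$ annihilates $\fh_\fm$, and $PZ_\alpha=0$ for all real simple roots $\alpha\neq\alpha_1,\alpha_2$.
\end{enumerate}
\end{proposition}

\subsection{The case $\fg\neq\fg_2$}

\begin{proof}
By \ref{D1} and \ref{D2}, $\fg=V(\varpi_1)$ has a highest weight vector $E$ in $\fg_0$. Define three vectors of $\fs_0$ by
$$
x=PE,\qquad z=PZ_{\alpha_1},\qquad y=z\times x .
$$
Then $x\in F(\varpi_1)$, and $x\neq0$ by Lemma~\ref{lem:F}(i). Scale $E$ so that $|x|=1$. Lemma~\ref{lem:F}(iii), applied to $x$ and the roots $\alpha_1,\alpha_2$, gives
$$
z\times(z\times x)=-x,\qquad PZ_{\alpha_2}\times x=0 .
$$
The first equation forces $z\perp x$ and then $|z|=1$. So $x,y,z$ is orthonormal and $x\times y=z$. The second says that $PZ_{\alpha_2}=\tau x$ with $\tau\in\RR$, and we choose the sign of $E$ so that $\tau\geq0$.

The element $E'=[Z_{\alpha_1},E]=[\theta E_{\alpha_1},E]$ has weight $\varpi_1-\alpha_1$, and $PE'=y$. Every simple root vector maps $E'$ into $\CC E$, so $E\wedge E'$ is a highest weight vector in $\bigwedge^2\fg$. The $\fk$-map $X\wedge Y\mapsto PX\times PY$ sends it to $z$. Hence
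\begin{equation}\label{eq:z}
z\in F(2\varpi_1-\alpha_1).
\end{equation}
So far $\fg_2$ has not been excluded.

For $\fg\neq\fg_2$, \eqref{eq:z} reads $z\in F(\varpi_2)$, and Lemma~\ref{lem:F}(ii) gives $y\in F(\varpi_1+\varpi_2)$. This is (i). Lemma~\ref{lem:F}(iii), applied to $z$ and $\alpha_2$, gives $\tau^2\,x\times(x\times z)=-z$. Thus $\tau=1$, which is (ii). Finally let $X$ be one of the elements in (iii). By Lemma~\ref{lem:F}(iii) and \ref{D2} we have $PX\times x=PX\times z=0$, so $PX=0$.
\end{proof}

\subsection{The case $\fg_2$}

\begin{proof}
Here (iii) is empty. For either choice of $\fs$ we define $x,y,z$ and $\tau$ as above. The weights of the $7$-dimensional representation $V(\varpi_2)$ are $0$ and the short roots, and under $\sltwo_\beta\oplus\fm_c$ it splits as
\begin{equation}\label{eq:seven}
V(\varpi_2)=(\CC^2\boxtimes\CC^2)\oplus(\CC\boxtimes\CC^3).
\end{equation}

Let first $\fs=\fm_c$. By \eqref{eq:seven} there is a non-zero $w\in F(\varpi_2)\cap\Gamma_2$. Lemma~\ref{lem:F}(iii) for $\alpha_1$ gives $z\times w=0$. So $z\in F(\varpi_2)$, and (i) and (ii) follow as before.

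Now let $\fs=\sltwo_\beta$. Then \eqref{eq:z} reads $z\in F(3\varpi_2)$, and (i) follows by Lemma~\ref{lem:F}(ii). The component of $Z_{\alpha_2}$ in $\sltwo_\beta$ has length $\tau$, and we have just seen that its component in $\fm_c$ has length $1$. So the eigenvalues of $-\ii Z_{\alpha_2}$ on \eqref{eq:seven} are $(\pm\tau\pm1)/2$, $0$ and $\pm1$. They are also the eigenvalues of $\alpha_2^\vee$, of which the largest is $\alpha_2(\alpha_2^\vee)=2$. Hence $\tau=3$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{A monomial basis}

Let $x,y,z$ be as in Proposition~\ref{prop:frame}. By a \emph{monomial} we mean a product
$$
x^ay^ez^c\in\Gamma_{2(a+e+c)},\qquad a,c\in\ZZ_{\geq0},\quad e\in\{0,1\}.
$$
The monomials are linearly independent by Lemma~\ref{lem:forms}.

\begin{theorem}\label{thm:basis}
If $\lambda$ is not admissible, then $F(\lambda)=0$. If $\lambda$ is admissible, then the monomials $x^ay^ez^c$ with
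\begin{equation}\label{eq:cond}
a+e\preceq\lambda_1,\qquad\kappa(c+e)\preceq\lambda_2
\end{equation}
form a basis of $F(\lambda)$.
\end{theorem}

\begin{proof}
Let $0\neq f\in F(\lambda)$, and insert the projections of Proposition~\ref{prop:frame} into Lemma~\ref{lem:F}(iii). We get $\lambda|_{\fh_\fm}=0$, and $q_{\lambda(\alpha^\vee)}(0)=0$ for the real simple roots $\alpha\neq\alpha_1,\alpha_2$. So $\lambda$ is admissible. We also get
$$
q_{\lambda_1}(L_z)f=0,\qquad q_{\lambda_2}(\kappa L_x)f=0 .
$$
By Lemma~\ref{lem:forms}, $f$ is a linear combination of monomials satisfying \eqref{eq:cond}.

Conversely let $\lambda$ be admissible and assume \eqref{eq:cond}. Proposition~\ref{prop:frame}(i) and Lemma~\ref{lem:F}(ii) give
$$
x^ay^ez^c\in F(\mu),\qquad\mu=(a+e)\varpi_1+\kappa(c+e)\varpi_2 .
$$
The weight $\lambda-\mu$ is dominant, vanishes on $\fh_\fm$ by \ref{D2}, and is even on the coroots of all real simple roots. Hence $1\in F(\lambda-\mu)$ by Theorem~\ref{thm:CH} and Lemma~\ref{lem:F}(i). Multiplying once more, we find $x^ay^ez^c\in F(\lambda)$.
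\end{proof}

\subsection{The multiplicities}

Put $n_1=\lambda_1$, and let $n_2$ be the largest integer with $\kappa n_2\preceq\lambda_2$. Thus $n_2=\lambda_2$ if $\kappa=1$, and $n_2=\lambda_2'$ if $\kappa=3$. Condition \eqref{eq:cond} becomes
\begin{equation}\label{eq:cond2}
a+e\preceq n_1,\qquad c+e\preceq n_2 .
\end{equation}
The number $b_i$ in Theorems~\ref{thm:B} and \ref{thm:D} is the largest integer with $b_i\preceq n_i$ and $b_i\leq d$. Let $\fl$ be the sum of $\fs'$ and a Cartan subalgebra of $\fs$. With this notation the following two statements contain Theorems~\ref{thm:B}, \ref{thm:C} and \ref{thm:D}.

\begin{theorem}\label{thm:mult}
The $\fk$-module $\Gamma_m$ occurs in $V(\lambda)$ if and only if $\lambda$ is admissible, $m=2d$ is even and $b_1+b_2\geq d$. Its multiplicity is then $[(b_1+b_2-d+2)/2]$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:basis} and Lemma~\ref{lem:F}(i) the first two conditions are necessary, and we have to count the monomials with $a+e+c=d$ satisfying \eqref{eq:cond2}. Since $a+e=d-c$ and $c+e=d-a$, the conditions $a,c\geq0$ and \eqref{eq:cond2} say that
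$$
d-c=b_1-2j_1,\qquad d-a=b_2-2j_2,\qquad j_1,j_2\in\ZZ_{\geq0}.
$$
Then $e=b_1+b_2-d-2(j_1+j_2)$, and this lies in $\{0,1\}$ exactly when $j_1+j_2=[(b_1+b_2-d)/2]$. There are $[(b_1+b_2-d)/2]+1$ such pairs $(j_1,j_2)$ if $b_1+b_2\geq d$, and none otherwise.
\end{proof}

\begin{theorem}\label{thm:twistor}
If $\lambda$ is not admissible, then $V(\lambda)^\fl=0$. If $\lambda$ is admissible, then
$$
\dim V(\lambda)^\fl=\left[\frac{(n_1+1)(n_2+1)+1}{2}\right],
$$
and this vanishes exactly when $\kappa=3$ and $\lambda_2=1$.
\end{theorem}

\begin{proof}
The space $V(\lambda)^\fl$ is the zero weight space of the $\fs$-module $V(\lambda)^{\fs'}$. This module is a sum of $\dim F(\lambda)$ irreducible modules, all of the form $\Gamma_{2d}$. Hence $\dim V(\lambda)^\fl=\dim F(\lambda)$, and for admissible $\lambda$ we count all monomials satisfying \eqref{eq:cond2}. They correspond to the pairs $(a,c)$ with
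$$
0\leq a\leq n_1,\qquad0\leq c\leq n_2,\qquad n_1-a\equiv n_2-c\pmod2,
$$
the exponent $e$ being the common residue. These are the squares of an $(n_1+1)\times(n_2+1)$ chessboard that have the colour of a given corner, which proves the formula. The board is empty exactly when $n_2=-1$, that is, when $\kappa=3$ and $\lambda_2=1$.
\end{proof}

\begin{remark}
In the arXiv version of \cite{WYZ} the parity condition of Theorem~\ref{thm:C} is printed without the word ``real''. It has to be read as above. For instance, by Theorem~\ref{thm:CH} the fundamental representation of $\fe_8$ at Bourbaki's vertex $1$ has a $\fk$-fixed vector.
\end{remark}

\appendix

\section{A basis adapted to two non-commuting operators}\label{app:forms}

The following lemma concerns only the action of $\fs$ on $R$.

\begin{lemma}\label{lem:forms}
Let $x,y,z$ be any orthonormal basis of $\fs_0\subseteq\Gamma_2$. The monomials $x^ay^ez^c$, with $a,c\geq0$ and $e\in\{0,1\}$, form a basis of $\bigoplus_d\Gamma_{2d}$. Moreover, for $n\geq0$ and $r\in\{1,3\}$ the kernels on $R$ satisfy
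\begin{align*}
\ker q_n(rL_z)&\subseteq\operatorname{Span}\{x^ay^ez^c\mid r(a+e)\preceq n\},\\
\ker q_n(rL_x)&\subseteq\operatorname{Span}\{x^ay^ez^c\mid r(c+e)\preceq n\}.
\end{align*}
\end{lemma}

\begin{proof}
The element $x^2+y^2+z^2$ is an invariant in the irreducible module $\Gamma_4$, so it is zero. The derivation $L_z$ kills $z$, and $x\pm\ii y$ are eigenvectors with the eigenvalues $\ii$ and $-\ii$, in some order. Hence the non-zero forms
$$
w_{\pm k}=(x\pm\ii y)^kz^{d-k},\qquad0\leq k\leq d,
$$
are an eigenbasis of $\Gamma_{2d}$, the pair $w_{\pm k}$ having the eigenvalues $\ii k$ and $-\ii k$. Expand $w_{\pm k}$ and substitute $y^2=-x^2-z^2$. This can only raise the exponent of $z$, and only by even numbers. So $w_{\pm k}$ is a combination of monomials with $a+e\preceq k$. In particular the $2d+1$ monomials with $a+e+c=d$ span $\Gamma_{2d}$, and are a basis of it.

The kernel of $q_n(rL_z)$ on $\Gamma_{2d}$ is spanned by the $w_{\pm k}$ with $rk\preceq n$. For odd $m$ the kernel on $\Gamma_m$ is zero, because there the eigenvalues of $rL_z$ are odd multiples of $\ii/2$. This proves the first inclusion. Interchanging $x$ and $z$ gives the second.
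\end{proof}

\section{Table}\label{app:table}

Table~\ref{tab} describes the Satake diagrams \cite[Ch.~X]{Hel78}, with the vertices numbered as in Bourbaki. Fact \ref{D1} records the bonds at the extra vertex and at $\alpha_1$ in the affine Dynkin diagram. For \ref{D2}, recall that a white vertex with no arrow and no black neighbour is a real root. Recall also that $\fh_\fm$ is spanned by the coroots of the black vertices and the differences of coroots joined by an arrow.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|c|c|c|c|}
\hline
$\fg$ & $\fm_c$ & $\alpha_1$ & $\alpha_2$ & Black vertices & Arrows\\
\hline
$\fe_6$ & $\mathfrak{sl}(6,\CC)$ & $2$ & $4$ & none & $1\leftrightarrow6,\ 3\leftrightarrow5$\\
$\fe_7$ & $\mathfrak{so}(12,\CC)$ & $1$ & $3$ & $2,5,7$ & none\\
$\fe_8$ & $\fe_7$ & $8$ & $7$ & $2,3,4,5$ & none\\
$\mathfrak f_4$ & $\mathfrak{sp}(3,\CC)$ & $1$ & $2$ & none & none\\
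$\fg_2$ & $\sltwo$ & long & short & none & none\\
\hline
\end{tabular}
\medskip
\caption{The exceptional quaternionic real forms.}\label{tab}
\end{table}

\end{document}
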